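\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}

\title{Large values and higher-power moments of $\Delta(x)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the remainder $\Delta(x)$ in the divisor problem satisfies
$\int_1^T|\Delta(x)|^{A}dx\ll T^{1+A/4+\eps}$ for $A=72/7$. The proof rests on a twelfth-power
mean value over the space of planar lattices. We also obtain sharper error terms in the
asymptotic formulas for $\int_1^T\Delta^k(x)dx$, unconditionally for $5\le k\le10$ and
conditionally for all larger $k$. Three related remainders are treated as well.
\end{abstract}

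\section{Introduction and main results}

\subsection{Notations}

We write $d(n)$ for the number of divisors of $n$ and $r(n)$ for the number of representations
of $n$ by two squares. Let $a(n)$ be the coefficients, assumed real, of a holomorphic cusp form
of weight $\kappa$ for $SL_2(\Z)$, and let $\tilde a(n)=a(n)n^{(1-\kappa)/2}$. Put
\begin{gather*}
\Delta(x)=\sum_{n\le x}d(n)-x\log x-(2\gamma-1)x,\qquad P(x)=\sum_{n\le x}r(n)-\pi x,\\
A(x)=\sum_{n\le x}a(n),\qquad
E(t)=\int_0^t|\zeta(\tfrac12+iu)|^2du-t\log\frac t{2\pi}-(2\gamma-1)t .
\end{gather*}
For $f(n)\ll n^\eps$ we use the constants of Zhai \cite{Z}:
\begin{gather*}
s_{k;l}(f)=\sum_{\sqrt{n_1}+\dots+\sqrt{n_l}=\sqrt{n_{l+1}}+\dots+\sqrt{n_k}}
\frac{f(n_1)\cdots f(n_k)}{(n_1\cdots n_k)^{3/4}},\\
B_k(f)=\sum_{l=1}^{k-1}\binom{k-1}{l}s_{k;l}(f)\cos\frac{\pi(k-2l)}4 .
\end{gather*}
Also $c_l=2/(2^{l-1}-1)$ and $e(z)=e^{2\pi iz}$, and $|\cE|$ is the measure of a set $\cE$.
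The parameter $X$ is large. The number $\eps>0$ is arbitrarily small and may change from line
to line.

\subsection{Introduction}

We are concerned with the upper bound
\begin{equation}\label{up}
\int_1^T|\Delta(x)|^{A_0}dx\ll T^{1+A_0/4+\eps}
\end{equation}
and with the asymptotic formula
\begin{equation}\label{as}
\int_1^T\Delta^k(x)dx=\frac{B_k(d)}{(1+k/4)2^{3k/2-1}\pi^k}T^{1+k/4}
+O(T^{1+k/4-\delta_k+\eps}).
\end{equation}

Ivi\'c's large value method \cite[Chapter 13]{I} turns a bound $\Delta(x)\ll x^{\theta+\eps}$
into \eqref{up} with $A_0=\min(11,8\theta/(4\theta-1))$. Huxley's exponent $131/416$ \cite{Hu}
gives $A_0=262/27$. Recently Cen, Gao, Zhang and Zhang \cite{CGZZ} obtained the exponent
$209/670$ in the circle problem. Their exponential sum estimate also covers $\Delta(x)$, and so
leads to $A_0=836/83=10.072\ldots$.

Tsang \cite{T} proved \eqref{as} for $k=3,4$. Zhai \cite[Theorem 1]{Z} showed that \eqref{up}
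with $A_0>9$ implies \eqref{as} for every $3\le k<A_0$. His exponent satisfies
\begin{equation}\label{zh}
\delta_1(k,A_0)\le2^{1-K_0}\min\Big(\frac14,\frac{A_0-k}{2(A_0-2)}\Big),
\end{equation}
where $K_0$ is the least even integer $\ge A_0$. For $k=5,\dots,9$ he obtained
\[
\delta_k=\frac1{64},\quad\frac{35}{4742},\quad\frac{17}{6312},\quad\frac8{9433},\quad\frac{13}{75216}.
\]
Later results include $\delta_3=7/20$ (Ivi\'c and Sargos), $\delta_4=1/8$ (Kong),
$\delta_5=3/80$ (Zhang and Zhai), $\delta_6=3/248$ (Wang), $\delta_7=1/336$ (Li \cite{Li}) and
$\delta_8=1/254$ (Liao and Liao \cite{LL}). See \cite{Li} and the survey \cite{ZS} for
references. The survey also reports improvements by Cao, Tanigawa and Zhai for $k=7,8,9$, whose
numerical values we have not been able to consult. For $k=10$, combining \cite{CGZZ} with
\cite{Z} gives \eqref{as} with a positive exponent smaller than $10^{-5}$.

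\subsection{New results on higher-power moments of $\Delta(x)$}

\noindent{\bf Theorem 1.} The estimate \eqref{up} holds with $A_0=72/7=10.285\ldots$.

\medskip\noindent{\bf Theorem 2.} The formula \eqref{as} holds for $5\le k\le10$ with
\[
\delta_5=\frac2{35},\quad\delta_6=\frac5{217},\quad\delta_7=\frac1{62},\quad
\delta_8=\frac1{127},\quad\delta_9=\frac3{508},\quad\delta_{10}=\frac3{1022}.
\]
In particular,
\[
\int_1^T\Delta^{10}(x)dx=\frac{63s_{10;5}(d)-60s_{10;3}(d)+5s_{10;1}(d)}{28672\pi^{10}}T^{7/2}
+O(T^{7/2-3/1022+\eps}).
\]

\noindent{\bf Theorem 3.} Let $k\ge11$, and put
\[
q=\Big\lceil\frac{k+2}4\Big\rceil,\qquad
\lambda_k=\min\Big(3,\Big\lfloor\frac{k-1}2\Big\rfloor-\frac k4\Big).
\]
If \eqref{up} holds for some $A_0$ with $k<A_0\le4q$, then \eqref{as} holds with
\[
\delta_k=\min\Big(\lambda_k2^{1-k},\ \frac{A_0-k}{A_0-2}\,4^{-q}\Big).
\]

\noindent{\bf Remark 1.1.} To obtain Theorem 1 from Ivi\'c's method one would need
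$\theta=9/29=0.3103\ldots$. We do not prove such a pointwise bound. We show instead that large
values are rarer than that method allows.

\medskip\noindent{\bf Remark 1.2.} The condition $A_0\le4q$ is harmless, because $A_0$ can be
decreased by H\"older's inequality. The exponent in Theorem 3 is at least $16$ times that in
\eqref{zh}. If $\Delta(x)\ll x^{1/4+\eps}$, it gives $\delta_k=3\cdot2^{1-k}$ for every $k\ge15$.

\medskip\noindent{\bf Remark 1.3.} The result one would like is \eqref{as} for all $k$ with no
hypothesis. This is equivalent to $\Delta(x)\ll x^{1/4+\eps}$ by \cite[Remark 1.3]{Z}, and we do
not reach it. Already the case $k=11$ remains conditional.

\medskip
The proof of Theorem 1 follows the plan of the Bombieri--Iwaniec method in the form of Iwaniec and
Mozzochi \cite{IM} and Huxley \cite{Hu}: a dissection into short arcs, a mean value, and a count of
coincidences. Decoupling has been applied to the mean value in \cite{BW,LY,CGZZ}. Here we take the
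mean value over the space of lattices. Its invariance lets us apply the decoupling theorem for the
twisted cubic in many small steps, in the spirit of Pramanik and Seeger \cite{PS}. We then count
coincidences between arcs belonging to different values of $x$. For Theorems 2 and 3 we truncate
Voronoi's series as in \cite{Z}, but much later, and bound the number of small frequencies.

\subsection{Higher-power moments of $P(x)$, $A(x)$ and $E(t)$}

In the next two theorems $\delta_k$ is as in Theorem 2.

\medskip\noindent{\bf Theorem 4.} Theorem 1 holds with $P$ in place of $\Delta$, and for
$5\le k\le10$
\[
\int_1^TP^k(x)dx=\frac{(-1)^kB_k(r)}{(1+k/4)2^{k-1}\pi^k}T^{1+k/4}+O(T^{1+k/4-\delta_k+\eps}).
\]

\noindent{\bf Theorem 5.} With $\rho_k=1+k(2\kappa-1)/4$ we have
\begin{align*}
\int_1^TA^k(x)dx&=\frac{B_k(\tilde a)}{\rho_k2^{3k/2-1}\pi^k}T^{\rho_k}
+O(T^{\rho_k-\delta_k+\eps})&&(5\le k\le7),\\
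\int_1^TE^k(t)dt&=\frac{B_k(d)\,T^{1+k/4}}{(1+k/4)2^{3k/4-1}\pi^{k/4}}
+O(T^{1+k/4-\delta_k+\eps})&&(5\le k\le9).
\end{align*}

\section{Some preliminary lemmas}

We use freely Besicovitch's theorem that the square roots of the squarefree numbers are linearly
independent over $\mathbb Q$. The first lemma refines \cite[Lemma 2.2]{Z}.

\medskip\noindent{\bf Lemma 2.1.} If $n_1\ge\dots\ge n_r$ have distinct squarefree parts and
$\alpha=\sum\pm\sqrt{n_j}$, then
\[
|\alpha|\gg\prod_{j=2}^rn_j^{-2^{r-1-j}}.
\]
Hence, for $l\ge2$, a nonzero signed sum of at most $l$ square roots of positive integers
$\ll N$ has modulus $\gg N^{-1/c_l}$.

\begin{proof}
Assume $|\alpha|\le1$. Multiply the $2^{r-1}$ numbers obtained by choosing all signs but the first.
The square of the product is a nonzero integer. For $j\ge2$ there are $2^{r-j}$ factors whose signs
first differ from those of $\alpha$ at the index $j$, and each is $O(\sqrt{n_j})$. This proves the
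first claim. For the second, collect the terms with the same squarefree part.
\end{proof}

\noindent{\bf Lemma 2.2.} Let $G(t)=N^{-3/4}\sum_{n\asymp N}b_ne(2t\sqrt n)$ with $N\ge1$ and
$|b_n|\le1$, and let $I$ be an interval of length $Y\ge1$. For $U>0$ and $2\le p\le11$,
\begin{gather}
|\{t\in I:|G(t)|>U\}|\ll N^\eps(U^{-2}+YU^{-11}),\label{hm}\\
\int_I|G|^p\ll N^\eps(Y+N^{(p-2)/4}),\qquad\int_I|G|^4\ll N^\eps(YN^{-1}+N^{1/2}).\label{mo}
\end{gather}

\begin{proof}
The bound \eqref{hm} is Ivi\'c's, and we recall the argument. We may assume $1\le U\ll N^{1/4}$.
The exponent pair $(2/9,11/18)$ and the first derivative test give
\[
\sum_{n\asymp N}e(2\tau\sqrt n)\ll N^{1/2}(|\tau|^{2/9}+|\tau|^{-1}).
\]
Suppose $|G|>U$ at $Z$ points that are $N^{-1/2}$-separated and lie in an interval of length
$cU^9$. The Hal\'asz--Montgomery inequality gives
\[
Z^2U^2N^{3/2}\ll N(ZN\log2N+c^{2/9}Z^2U^2N^{1/2}).
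\]
For small $c$ it follows that $Z\ll N^{1/2}U^{-2}\log2N$. Subdividing $I$ gives \eqref{hm}, and
integration over $U$ gives the first part of \eqref{mo}.

The second part follows from the theorem of Robert and Sargos \cite[Theorem 2]{RS} that
$|\sqrt{n_1}+\sqrt{n_2}-\sqrt{n_3}-\sqrt{n_4}|\le\delta\sqrt N$ has $O(N^\eps(N^2+\delta N^4))$
solutions with $n_i\asymp N$.
\end{proof}

\noindent{\bf Lemma 2.3.} Let $D\ge1$ be an integer, and for $y\in\R^3$ put
$P_y(\omega)=y_1\omega+y_2\omega^2+y_3\omega^3$ and $w_D(y)=(1+|y|/D^3)^{-300}$. For $0\le j<D$ let
$V_j(y)$ be a finite linear combination of functions $e(P_y(\omega))$ with
$j/D\le\omega<(j+1)/D$. Then
\[
\int\Big|\sum_jV_j\Big|^{12}w_D\ll D^{5+\eps}\sum_j\int|V_j|^{12}w_D .
\]

\begin{proof}
Apply the case $n=3$ of Bourgain, Demeter and Guth \cite[Theorem 1.2]{BDG} to approximations of
point masses, and use H\"older's inequality in $j$.
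\end{proof}

\noindent{\bf Lemma 2.4} (Heath-Brown \cite[Theorem 1]{HB}){\bf.} Let $l\ge3$, and let $\varphi$ be
real and smooth with $|\varphi^{(l)}|\asymp FN^{-l}$ on an interval of length $\ll N$. Then the sum
of $e(\varphi(n))$ over this interval is
\[
\ll N^{1+\eps}\big(FN^{-l}+N^{-1}+F^{-2/l}\big)^{1/(l(l-1))}.
\]

The main object of Sections 2--4 is the sum
\begin{equation}\label{S}
S(t)=\sum_{m\in\Z^2}w\Big(\frac{m_1}{M_1},\frac{m_2}{M_2}\Big)e(2t\sqrt{m_1m_2}+\beta\cdot m)
\qquad(X\le t\le2X).
\end{equation}
Here $1/2\le M_1\le M_2$, $4\beta\in\Z^2$, and $w$ is supported in $[1/2,2]^2$ with each derivative
$O(1)$. We put
\[
H=\sqrt{M_1M_2},\qquad F=XH,
\]
and always assume $H\le X$.

\medskip\noindent{\bf Lemma 2.5.} We have
\begin{align}
S(t)&\ll H^2F^{1/14}M_2^{-2/7},\label{p1}\\
S(t)&\ll X^\eps H^2(FH^{-6}+H^{-1})^{1/30}&&(F\ge H^3),\label{p2}\\
S(t)&\ll X^\eps H^{2-2/45}(1+F^{5/6}H^{-4})^{1/30}&&(H^4\le F\le H^{49/10}).\label{p3}
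\end{align}

\begin{proof}
For \eqref{p1}, split $m_2$ into classes modulo $4$ and use the exponent pair $(1/14,11/14)$. For
\eqref{p2}, apply Lemma 2.4 with $l=6$ to the sum over $m_2$. If $M_2>F^{1/4}$, the case $l=5$ gives
$S\ll X^\eps H^2F^{-1/80}$, which implies \eqref{p3}.

Now let $\lambda=FM_2^{-4}\ge1$. We follow the proof in \cite{HB}, but count pairs in both variables,
an idea also used in \cite{CGZZ}. Let $J=\lfloor M_2F^{-1/6}\rfloor$, replace $m_2$ by $m_2+j$, and
average over $1\le j\le J$. Let $a_i(m)$ be the Taylor coefficients of the phase in $j$. The
remainder after degree five has derivative $O(1/J)$. So whenever $|\theta_i-a_i(m)|\le J^{-i}$ for
$1\le i\le5$, partial summation bounds the sum over $j$ by a constant times
\[
V(\theta)=\max_{J'\le J}\Big|\sum_{j\le J'}e(\theta_1j+\dots+\theta_5j^5)\Big|.
\]
Vinogradov's mean value theorem \cite[Theorem 1.1]{BDG}, after completing the sum, gives
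$\int_{[0,1]^5}V^{30}\ll J^{15+\eps}$. Let $\nu(\theta)$ count the above boxes containing $\theta$
modulo $1$. Then
\begin{equation}\label{vi}
S\ll J^{14}\int V\nu\le J^{14}\|V\|_{30}\|\nu\|_1^{14/15}\|\nu\|_2^{1/15}
\ll X^\eps H^2(\mathcal N/H^4)^{1/30}.
\end{equation}
Here $\mathcal N$ counts the pairs $m,m'$, with $m_i,m_i'\asymp M_i$, for which $a_4(m)-a_4(m')$ is
within $2J^{-4}$ of an integer and $|a_5(m)-a_5(m')|\le2J^{-5}$. We have used
$a_5\ll FM_2^{-5}=o(1)$.

Put $Q_1=c\min(\lambda,F^{1/6})$ and $Q_2=cH^{4/3}/\lambda$, with $c$ a small constant. Since
$J^4\asymp F^{1/3}/\lambda\ge H^{4/3}/\lambda$ and $M_2^5/(FJ^5)\asymp F^{-1/6}$, Fej\'er kernels give
\[
\mathcal N\ll\frac1{Q_1Q_2}\sum_{|h|\le Q_2}\int_{-Q_1}^{Q_1}
\Big|\sum_mw_1(m)e\big(ha_4(m)+\eta M_2^5F^{-1}a_5(m)\big)\Big|^2d\eta ,
\]
where $w_1$ is a smooth majorant for the range of $m$.

The functions $a_4$ and $a_5$ are constant multiples of $tm_1^{1/2}m_2^{-7/2}$ and
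$tm_1^{1/2}m_2^{-9/2}$. Put $G=|h|\lambda$ if $h\ne0$, and $G=|\eta|$ if $h=0$. In the variables
$m_i/M_i$ the phase has derivatives $O(G)$ and Hessian determinant of size $G^2$, because $c$ is
small. By Poisson summation and stationary phase the inner sum is
\[
\ll X^\eps\frac{H^2}{1+G}\Big(1+\frac G{M_1}\Big)\Big(1+\frac G{M_2}\Big)
\ll X^\eps\Big(\frac{H^2}{1+G}+H^{4/3}\Big),
\]
as $G,M_2\le H^{4/3}$. Hence
\[
\mathcal N/H^4\ll X^\eps\big((Q_1Q_2)^{-1}+H^{-4/3}\big)\ll X^\eps H^{-4/3}(1+F^{5/6}H^{-4}),
\]
and \eqref{p3} follows from \eqref{vi}.
\end{proof}

\section{On a mean value over the space of lattices}

Let $\cX$ be the quotient of $SL_2(\R)\times\R^2$ by the maps
\begin{equation}\label{ga}
(g,x)\mapsto(g\gamma,\gamma^{T}x+n),\qquad\gamma\in SL_2(\Z),\ n\in\Z^2.
\end{equation}
Haar measure times Lebesgue measure induces a finite measure on $\cX$, which we normalize to have
mass $1$. For a bounded, compactly supported function $f$ of $\xi=(u,v)\in\R^2$ put
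\[
\Theta f(g,x)=\sum_{\gcd(m_1,m_2)=1}f(gm)e(x\cdot m),\qquad\|f\|=\|\Theta f\|_{L^{12}(\cX)}.
\]

\noindent{\bf Lemma 3.1.}
\begin{itemize}
\item[(i)] If $h\in SL_2(\R)$ and $\eta\in\R^2$, then $\|f(h\xi)e(\eta\cdot\xi)\|=\|f\|$.
\item[(ii)] If $\cR$ is an intersection of four half-planes, then $\|1_\cR f\|\ll\|f\|$.
\item[(iii)] Suppose that, in some affine coordinates, $f$ is supported in $[-C,C]^2$ and the real
function $\varphi$ has derivatives of orders $1,2,3$ bounded by $B\ge1$ on $[-2C,2C]^2$. Then
$\|e(\varphi)f\|\ll_CB^3\|f\|$.
\item[(iv)] If $|f|\le1$ and $f$ is supported in a triangle of area $\mathcal A$ with a vertex at
$0$, then $\|f\|^{12}\ll\mathcal A(1+\mathcal A)^{10}$.
\end{itemize}

\begin{proof}
(i) The map $(g,x)\mapsto(hg,x+g^T\eta)$ preserves the measure and commutes with \eqref{ga}.

(ii) For fixed $g$, $\Theta f$ is a trigonometric polynomial in $x$. On its finite spectrum any
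half-plane can be replaced by a rational one. After a unimodular change of $x$, M. Riesz's theorem in
one variable bounds the corresponding projection on $L^{12}$.

(iii) By (i) and Fourier inversion, $\|\phi f\|\le\|\hat\phi\|_1\|f\|$, and $\|\hat\phi\|_1$ is
affine invariant. Take $\phi$ to be $e(\varphi)$ times a smooth cutoff.

(iv) Order by argument the primitive vectors of $g\Z^2$ in the triangle. Consecutive ones form with
$0$ non-overlapping triangles of area at least $1/2$. Thus $|\Theta f|\le1+2\mathcal A$. Parseval's
identity and Siegel's mean value formula \cite{S} give
$\int_\cX|\Theta f|^2=\zeta(2)^{-1}\int_{\R^2}|f|^2\le\mathcal A$.
\end{proof}

\noindent{\bf Lemma 3.2.} Let $L,W\ge1$, let $K$ be real with $|K|=W/L$, and fix $C\ge1$. Let
$f=e(Ku^2/v)$ on the set $|u/v|\le C$, $L/C\le v\le CL$, and $f=0$ elsewhere. Then
\[
\|f\|\ll W^\eps L(1+L^2W^{-1/2})^{5/12}.
\]

\begin{proof}
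By Lemma 3.1(iv) we may assume that $W$ is large. Put $D=\lceil W^\eps\rceil$ and $Y=D^3$. Let
$N(\rho,c)$ be the supremum of $\|1_\cR e(K'u^2/v)\|$ over $1/c\le K'/K\le c$ and over the sets
$\cR=\{u/v\in J,\ v\in V\}$. Here $J$ is an interval of length at most $\rho$, and
$V\subset[L/c,cL]$ is an interval of length at most $L/Y$. We claim that, for fixed $c$,
\begin{equation}\label{it}
N(\rho,c)\ll D^{1/2+\eps}N(\rho/D,2c)\qquad\text{if }W\rho^2\ge Y^3 .
\end{equation}

A shear $u\mapsto u+sv$ changes $K'u^2/v$ by a linear form. By Lemma 3.1(i) we may therefore take
$J\subset[0,\rho]$. Fix $v_0\in V$ and put
\[
\omega=\frac u{2\rho v},\qquad W'=4K'v_0\rho^2 .
\]
Then $K'u^2/v=(v/v_0)W'\omega^2$ and $|W'|\gg Y^3$. For $y\in\R^3$ define
\[
f_y=1_{\cR'}\,e\big(K'u^2/v+P_y(\omega)\big),\qquad\cR'=\{0\le\omega<1,\ |v-v_0|\le2L/Y\}.
\]

\emph{Introducing the parameters $y$.} For $|y|\le Y$ let $\lambda=(1+y_2/W')^{-1/3}$ and
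\[
h(u,v)=\Big(\frac u\lambda,\ \lambda v-\frac{\lambda y_3u}{2\rho W'}\Big).
\]
Then $h\in SL_2(\R)$. On $\cR$ the map $h^{-1}$ multiplies each coordinate by $1+O(Y^{-2})$, so
$h^{-1}\cR\subset\cR'$. Compose $K'u^2/v$ with $h$ and add the linear form $y_1u/(2\rho v_0)$. The
result is
\[
\frac v{v_0}\Big(y_1\omega+\frac{(W'+y_2)\omega^2}{1-y_3\omega/W'}\Big)
=\frac{K'u^2}v+P_y(\omega)+\varphi ,
\]
where
\[
\varphi=\Big(\frac v{v_0}-1\Big)P_y(\omega)
+\frac v{v_0}\cdot\frac{y_3\omega(y_2\omega^2+y_3\omega^3)}{W'-y_3\omega}.
\]
The function $\varphi$ has bounded derivatives in the affine coordinates $u/(2\rho v_0)$ and
$Y(v/v_0-1)$. Parts (i)--(iii) of Lemma 3.1 now give
\[
\|1_\cR e(K'u^2/v)\|\ll\|f_y\|\qquad(|y|\le Y).
\]

\emph{Decoupling.} Let $f_{y,j}$ be the part of $f_y$ with $j/D\le\omega<(j+1)/D$. Average the
twelfth power of the last inequality over $y$, and apply Lemma 2.3 at each point of $\cX$. This gives
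\begin{equation}\label{de}
\|1_\cR e(K'u^2/v)\|^{12}\ll D^{5+\eps}\sum_{0\le j<D}Y^{-3}\int\|f_{y,j}\|^{12}w_D(y)dy .
\end{equation}

\emph{Removing the parameters.} Let $\omega_0=j/D$. The polynomial
$p(\omega)=P_y(\omega)-y_3(\omega-\omega_0)^3$ has degree at most two and coefficients $O(|y|)$. In
the affine coordinates $Dv(\omega-\omega_0)/v_0$ and $Y(v/v_0-1)$, the function
\[
P_y(\omega)-\frac v{v_0}p(\omega)=y_3(\omega-\omega_0)^3-\Big(\frac v{v_0}-1\Big)p(\omega)
\]
has derivatives $O(|y|/Y)$. Moreover $(v/v_0)p(\omega)$ is a linear form plus
$(p_2/W')K'u^2/v$, where $p_2$ is the coefficient of $\omega^2$ in $p$.

If $|y|\le Y^2$, then $|p_2/W'|\le1/2$, so this last term can be absorbed into $K'$. If $|y|>Y^2$, we
apply Lemma 3.1(iii) directly to $P_y(\omega)$, whose derivatives are $\ll|y|\le(|y|/Y)^2$. The
support of $f_{y,j}$ splits into eight sets admissible for $N(\rho/D,2c)$. In both cases, therefore,
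\[
\|f_{y,j}\|\ll(1+|y|/Y)^6N(\rho/D,2c).
\]
Inserting this in \eqref{de} proves \eqref{it}.

Finally let $\rho_0=\max(L^{-2},W^{-1/2})$, and let $i\ge0$ be minimal with
$\rho:=D^{-i}\le Y^2\rho_0$. Then $i\ll1/\eps$ and $\rho\ge\rho_0$. Applying \eqref{it} $i$ times
and then Lemma 3.1(iv), we get
\[
\|f\|\ll YN(1,C)\ll Y\rho^{-1/2-\eps}(L^2\rho)^{11/12}=Y\rho^{-\eps}L(L^2\rho)^{5/12}.
\]
This proves the lemma, since $Y\ll W^{3\eps}$.
\end{proof}

\section{Proof of Theorem 1}

\subsection{The mean of $S(t)$ over an arbitrary set}

\noindent{\bf Lemma 4.1.} If $\cE\subset[X,2X]$ has positive measure, then
\[
\frac1{|\cE|}\int_\cE|S(t)|dt\ll X^\eps H^{7/6}F^{1/6}\Big(1+\frac{H^2}{F^{1/2}}\Big)^{5/12}\Xi^{1/12},
\]
where
\[
\Xi=\frac1{H|\cE|}+\frac1{H^{1/2}}+\frac1{M_1}+\frac{M_2}{M_1F^{1/2}} .
\]

\begin{proof}
\emph{Step 1: primitive vectors.} The terms of \eqref{S} with $\gcd(m_1,m_2)=l$ form a sum over
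primitive vectors, with $M_1,M_2,X,\beta,\cE$ replaced by $M_1/l,M_2/l,lX,l\beta,l\cE$. This leaves
$F$ unchanged and multiplies $\Xi$ by at most $l$. So the asserted bound is multiplied by at most
$l^{-13/12+\eps}$, which is summable. The terms with $H/l<F^{1/6}$ contribute $O(HF^{1/6})$ in all,
which is acceptable. It is therefore enough to treat the sum $S^*$ over primitive $m$, under the
assumption $H\ge F^{1/6}$.

\emph{Step 2: sectors.} Put
\[
R=F^{1/8},\quad L=\frac HR,\quad W=R^4,\quad K=-\frac WL=-\frac X{R^3},\quad
R_t=\Big(\frac t{4|K|}\Big)^{1/3}\asymp R .
\]
Then $L\ge1$ and $R/L\le H^{1/2}$. Let $\Lambda=(M_2/M_1)^{1/2}=H/M_1$ and
$I=[\log\Lambda-2,\log\Lambda+2]$. Take a smooth $\chi$ supported in $[-1,1]$ with integral $1$.
Then $S^*(t)=R^2\int_IS_s(t)ds$, where $S_s$ carries the extra weight
$\chi(R^2(s-\frac12\log(m_2/m_1)))$. Define
\[
g_{t,s}=\begin{pmatrix}R_te^s&-R_te^{-s}\\ e^s/(2R_t)&e^{-s}/(2R_t)\end{pmatrix}\in SL_2(\R),
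\qquad x_{t,s}=\beta+t(e^s,e^{-s}).
\]
For $m$ in the support of $S_s$, the point $(u,v)=g_{t,s}m$ satisfies $u\ll L$ and $v\asymp L$. In
any region of this shape,
\begin{equation}\label{ta}
2t\sqrt{m_1m_2}=2tR_tv\Big(1-\frac{u^2}{4R_t^4v^2}\Big)^{1/2}
=t(e^sm_1+e^{-s}m_2)+\frac{Ku^2}v+\varphi_0 .
\end{equation}
Since $FR^{-8}=1$, the remainder $\varphi_0$ is \emph{smooth at scale $L$}: its derivatives of order
$j$ in $(u,v)$ are $O(L^{-j})$. Hence
\[
S_s(t)=\Theta\big(\phi\,e(Ku^2/v)\big)(g_{t,s},x_{t,s}),
\]
where $\phi$ is smooth at scale $L$ and supported in $u\ll L$, $v\asymp L$, uniformly in $t$ and $s$.

\emph{Step 3: passage to $\cX$.} Let $\cB$ be the set of $(h,\eta)\in SL_2(\R)\times\R^2$ with
\[
|h_{12}|\le1,\quad|h_{21}|\le W^{-1},\quad|h_{22}-1|\le W^{-1},\quad
|\eta+K(2h_{12},h_{12}^2)|\le L^{-1}.
\]
Then $|\cB|\asymp W^{-2}L^{-2}$, and $h_{11}=1+O(W^{-1})$ on $\cB$. Write $\psi(\xi)=Ku^2/v$. For
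$(h,\eta)\in\cB$ the function
\begin{equation}\label{sm}
\psi(h\xi)+\eta\cdot\xi-\psi(\xi)
\end{equation}
is smooth at scale $L$ in the regions just considered.

Take $f$ as in Lemma 3.2 with $C$ large, and put
\[
\Omega(g,x)=\int_{\R^2}|\Theta f(g,x+g^Tz/L)|(1+|z|)^{-3}dz .
\]
This is a function on $\cX$ with $\|\Omega\|_{12}\ll\|f\|$. By \eqref{sm} we can write
$\phi(\xi)e(\psi(\xi))=(\phi_1f)(h\xi)e(\eta\cdot\xi)$, where $\phi_1$ has the same properties as
$\phi$. Fourier inversion of $\phi_1$ shows that $S_s(t)\ll\Omega$ at every point of
\[
\cB_{t,s}=\{(hg_{t,s},\,x_{t,s}+g_{t,s}^T\eta):(h,\eta)\in\cB\}.
\]
This set has measure $|\cB|$. For $z\in\cX$ let
\[
\nu(z)=|\cB|^{-1}\int_\cE\int_I\#\{\text{points of }\cB_{t,s}\text{ above }z\}\,ds\,dt .
\]
Then $\|\nu\|_1\asymp|\cE|$, and
\begin{equation}\label{ho}
\int_\cE|S^*|\ll R^2\int_\cX\Omega\nu\ll R^2\|f\|\,\|\nu\|_1^{5/6}\|\nu\|_2^{1/6}.
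\end{equation}
We shall prove that
\begin{equation}\label{nu}
\|\nu\|_2^2\ll X^\eps|\cB|^{-1}R^{-2}|\cE|^2\,\Xi .
\end{equation}
The lemma then follows from \eqref{ho} and Lemma 3.2, because
\[
R^2L(W^2L^2R^{-2})^{1/12}=H^{7/6}F^{1/6},\qquad L^2W^{-1/2}=H^2F^{-1/2}.
\]

\emph{Step 4: the matrices that cause overlaps.} By unfolding,
\begin{equation}\label{un}
\|\nu\|_2^2\ll|\cB|^{-2}\int_{\cE^2}\int_{I^2}\sum_{\gamma,n}
|\cB_{t,s}^{\gamma,n}\cap\cB_{t',s'}|\,ds\,ds'\,dt\,dt',
\end{equation}
where the superscript denotes the image under \eqref{ga}. Write $g=g_{t,s}$ and $g'=g_{t',s'}$, and
similarly $x,x'$. If the intersection is not empty, then $g\gamma g'^{-1}=h^{-1}h'$ for some
$(h,\eta),(h',\eta')\in\cB$. This matrix has diagonal entries $1+O(W^{-1})$, lower left entry
$O(W^{-1})$ and upper right entry $O(1)$. Put $\varrho=(t'/t)^{1/3}$ and
\[
a=\gamma_{11}e^{s-s'},\quad b=\gamma_{12}e^{s+s'},\quad
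c=\gamma_{21}e^{-s-s'},\quad d=\gamma_{22}e^{s'-s}.
\]
Multiplying out,
\[
g\gamma g'^{-1}=\begin{pmatrix}(a-b-c+d)/(2\varrho)&R_tR_{t'}(a+b-c-d)\\
(a-b+c-d)/(4R_tR_{t'})&\varrho(a+b+c+d)/2\end{pmatrix}.
\]
Since $W=R^4$, we obtain
\begin{gather*}
a+d=\varrho^{-1}+\varrho+O(W^{-1}),\qquad b+c=\varrho^{-1}-\varrho+O(W^{-1}),\\
a-d\ll R^{-2},\qquad b-c\ll R^{-2}.
\end{gather*}
As $2^{-1/3}\le\varrho\le2^{1/3}$, we have $a>0$, and the integer $\gamma_{11}\gamma_{22}=ad$ lies in
$(0,2)$. So $\gamma_{11}=\gamma_{22}=1$ and $bc=0$. It follows that $b,c\ll R^{-2}$, and then
$\gamma_{12}=0$ because $e^{s+s'}\gg1$. Thus
\begin{equation}\label{tr}
\gamma=\begin{pmatrix}1&0\\j&1\end{pmatrix},\qquad s-s'\ll R^{-2},\qquad
je^{-s-s'}=\varrho^{-1}-\varrho+O(W^{-1}).
\end{equation}

\emph{Step 5: the terms with $j\ne0$.} Here $j\ll\Lambda^2$. For fixed $t,t',j$, the conditions
\eqref{tr} confine $(s,s')$ to a set of measure $O(R^{-2}\Lambda^2/(W|j|))$.

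Over a common first coordinate, the fibres of the two sets in \eqref{un} lie in translates of
$\{g'^Tz:z\ll1/L\}$. A vector $(p,q)$ of this ellipse satisfies $q\ll R/(L\Lambda)$ and
$p+qe^{2s'}\ll\Lambda/H\ll1$. So the fibres meet for $O(1+R/(L\Lambda))$ values of $n$, and the sum
over $n$ in \eqref{un} is $\ll(1+R/(L\Lambda))|\cB|$. Since
\[
\frac{\Lambda^2}W\Big(1+\frac R{L\Lambda}\Big)\le\frac{M_2}{M_1F^{1/2}}+\frac1{M_1},
\]
these terms satisfy \eqref{nu}.

\emph{Step 6: the terms with $j=0$.} Now $hg=h'g'$ and $x+g^T\eta+n=x'+g'^T\eta'$. By \eqref{ta} and
\eqref{sm},
\[
2t\sqrt{m_1m_2}+\beta\cdot m-(x+g^T\eta)\cdot m-\psi(hgm)
\]
is smooth at scale $L$ as a function of $gm$. So is its primed analogue, by the shape of
$g'g^{-1}=h'^{-1}h$. Their difference is $2(t-t')\sqrt{m_1m_2}+n\cdot m$. Taking its gradient at
$m=H(e^{-s},e^s)$ gives
\[
n-\tau(e^s,e^{-s})=g^Tz,\qquad z\ll1/L,\qquad\tau=t'-t .
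\]
Write $n=(p,q)$ and $\varphi(s)=pe^{-s}+qe^s$. The last relation implies
\begin{equation}\label{ph}
\varphi(s)=2\tau+O(H^{-1}),\qquad\varphi'(s)\ll R/L\le H^{1/2}.
\end{equation}
If $n=0$, then $\tau\ll1/H$, which gives the first term of $\Xi$. It remains to show, for each fixed
$\tau$, that
\begin{equation}\label{me}
\sum_{n\ne0}|\{s\in I:\eqref{ph}\text{ holds}\}|\ll X^\eps(H^{-1/2}+M_1^{-1}).
\end{equation}
Note that $\varphi$ and $\varphi'$ each have at most two intervals of monotonicity, and that
$|n|\le X^{O(1)}$.

If $pq=0$, then $|\varphi'|\gg|n|/\Lambda$. These $n$ contribute $\ll(\Lambda/H)\log X=M_1^{-1}\log X$.

Each value $pq=l\ne0$ arises from $O(X^\eps)$ vectors $n$, and \eqref{ph} gives
\[
\varphi'^2=\varphi^2-4l=4(\tau^2-l)+O((1+|\tau|)/H).
\]
Suppose first that $|\tau^2-l|>C_1(1+|\tau|)/H$, with $C_1$ a large constant. Then
$|\varphi'|\asymp|\tau^2-l|^{1/2}$ and $H^{-1}\ll|\tau^2-l|\ll H$. The measure is
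$O(H^{-1}|\tau^2-l|^{-1/2})$, and its sum over such $l$ is $O(H^{-1/2})$.

There are $O(1+|\tau|/H)$ other values of $l$, and they occur only if $|\tau|\gg1$. For them
$|\varphi''|=|\varphi|\asymp|\tau|$ and $\varphi'\ll\min((|\tau|/H)^{1/2},H^{1/2})$. The measure is
therefore $\ll\min(H^{-1/2},H^{1/2}/|\tau|)$, and the sum over $l$ is again $O(H^{-1/2})$. This
proves \eqref{me}, and with it \eqref{nu}.
\end{proof}

\subsection{Large values of $S(t)$}

\noindent{\bf Lemma 4.2.} Let $U>0$ and $\cE=\{t\in[X,2X]:|S(t)|>UH^{3/2}\}$. If either
$U\le X^{7/58+\eps}$ or $H\le X^{11/29}$, then
\[
|\cE|\ll X^{1+O(\eps)}U^{-72/7}.
\]

\begin{proof}
The case $U\le1$ is trivial. If $1\le U\le X^{7/58+\eps}$, collect the terms with $m_1m_2=n$ and use
\eqref{hm}, noting that $U^{-2}=U^{58/7}U^{-72/7}$. So suppose that $U>X^{7/58+\eps}$,
$H\le X^{11/29}$ and $|\cE|>0$.

If $H\le X^{15/58}$, then \eqref{p2} gives
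\[
H^{-3/2}S\ll X^{\eps/2}(X^{1/30}H^{1/3}+H^{7/15})\ll X^{7/58+\eps/2}.
\]
If $X^{15/58}\le H\le X^{23/87}$, then $H^{110/23}\le F\le H^{73/15}$, and \eqref{p3} gives
\[
H^{-3/2}S\ll X^{\eps/2}(H^{41/90}+X^{1/36}H^{7/20})\ll X^{7/58+\eps/2}.
\]
Both contradict $|\cE|>0$, so $H>X^{23/87}$. Also \eqref{p1} gives
$M_1\gg U^{7/2}X^{-1/4}\ge X^{5/29}$.

Now Lemma 4.1 yields
\[
U^{12}\ll X^\eps\Big(\frac{X^2}{H^3}+\frac{H^{9/2}}{X^{1/2}}\Big)
\Big(\frac1{|\cE|}+H^{1/2}+\frac H{M_1}+\frac{H^{5/2}}{M_1^2X^{1/2}}\Big)
\ll X^{35/29+\eps}\Big(\frac1{|\cE|}+X^{6/29}\Big).
\]
Since $U^{12}>X^{42/29}$, the term $X^{6/29}$ can be dropped. As $U^{12/7}>X^{6/29}$, we conclude that
$|\cE|\ll X^{35/29+\eps}U^{-12}\ll X^{1+\eps}U^{-72/7}$.
\end{proof}

\subsection{Completion of the proof}

Put $\Psi(t)=\pi\sqrt2\,t^{-1/2}\Delta(t^2)$ and, with $f=d$,
\begin{equation}\label{py}
\Psi_y(t)=\sum_{n\le y}\frac{f(n)}{n^{3/4}}\cos(4\pi t\sqrt n-\pi/4).
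\end{equation}
For $X\le t\le2X$ and $1\le y\le X^2$, the truncated Voronoi formula \cite[(4.8)]{Z} reads
\begin{equation}\label{vo}
\Psi(t)=\Psi_y(t)+O(X^{1/2+\eps}y^{-1/2}).
\end{equation}
Let $1\le U\ll X^{1/2}$, and average \eqref{vo} with a smooth weight over
$y\asymp X^{1+4\eps}U^{-2}$. The error term is $o(U)$. Write $d(n)=\sum_{m_1m_2=n}1$ and insert smooth
dyadic partitions in $m_1$ and $m_2$.

If $|\Psi(t)|>U$, then $|S(t)|\gg UH^{3/2}/\log^2X$ for one of $O(\log^2X)$ sums \eqref{S}, each with
$H\ll X^{1/2+2\eps}/U$. Either $U\le X^{7/58+3\eps}$, or all these sums have $H\le X^{11/29}$. In both
cases Lemma 4.2 gives
\[
|\{t\in[X,2X]:|\Psi(t)|>U\}|\ll X^{1+O(\eps)}U^{-72/7}.
\]
Since $\Psi\ll X^{1/2}$, summation over dyadic $U$ gives $\int_X^{2X}|\Psi|^{72/7}\ll X^{1+\eps}$.
Theorem 1 follows on putting $x=t^2$ and summing over dyadic $X$. \qed

\section{Proofs of Theorem 2 and Theorem 3}

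\subsection{Evaluation of the moments of $\Psi_y$}

\noindent{\bf Lemma 5.1.} Let $f(n)\ll n^\eps$ be real in \eqref{py}, and let $X\le X'\le2X$. Then
\[
\int_X^{X'}\Psi_y^k\,dt=2^{1-k}B_k(f)(X'-X)+O\big(X^{1+\eps}(y^{-1/2}+X^{-2\delta})\big)
\]
in each of the following cases.
\begin{itemize}
\item[(a)] $5\le k\le10$ and $\delta=\delta_k$ as in Theorem 2, with $y=X^{1/2}$ for $k=5$ and
$y=X^{4/9}$ otherwise.
\item[(b)] $k\ge11$, $\delta=\lambda_k2^{1-k}$ and $y=X^{c_{2q}}$, in the notation of Theorem 3.
\item[(c)] $k=4q$ for an integer $q\ge4$, $\delta=0$ and $y=X^{c_{2q}}$.
\end{itemize}

\begin{proof}
Write $\Psi_y^k=\sum_\alpha C(\alpha)e(2\alpha t)$. By \cite[Lemma 3.1 and (4.4)]{Z},
\[
C(0)=2^{1-k}B_k(f)+O(y^{-1/2+\eps}).
\]
Each frequency $\alpha\ne0$ is uniquely of the form $\sum_{j\le r}\pm\sqrt{n_j}$, where $r\le k$ and
the integers $k^2y\ge n_1>\dots>n_r$ have distinct squarefree parts. We claim that
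\[
C(\alpha)\ll X^\eps(n_1\cdots n_r)^{-3/4}.
\]
To see this, group the $k$ summation variables by their squarefree part $h$. The sequence
$(1+|m|)^{-3/2}$ dominates its own convolution square up to a constant. So a group of $g$ variables
whose signed square roots add up to $m\sqrt h$ contributes $O(X^\eps h^{-3g/4}(1+|m|)^{-3/2})$. If
$m=0$, then $g\ge2$ and the sum over $h$ converges. This proves the claim.

It remains to show that
\begin{equation}\label{of}
\sum_{\alpha\ne0}(n_1\cdots n_r)^{-3/4}\min\Big(1,\frac1{X|\alpha|}\Big)\ll X^{-2\delta+\eps}.
\end{equation}
If $r=1$ or $n_1>4k^2n_2$, then $|\alpha|\gg\sqrt{n_1}$. These terms contribute
$O(X^{-1+\eps}y^{(k-2)/4})$, which is acceptable in all cases.

Split the other terms into $O(X^\eps)$ blocks, in each of which $r$ and the signs are fixed and
$n_j\asymp N_j$, with $y\ge N_1=N_2\ge\dots\ge N_r\ge1$. Set $N_j=1$ for $r<j\le k$, and
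\[
Y=\min\Big(X,\ \prod_{j=2}^kN_j^{2^{k-1-j}}\Big).
\]
By Lemma 2.1 the minimum in \eqref{of} is $\ll(Y/X)(1+Y|\alpha|)^{-1}$. The block therefore contributes
$\ll(Y/X)\mathcal M\log X$, where $\mathcal M$ is the largest total weight $\sum(n_1\cdots n_r)^{-3/4}$
of its frequencies in an interval of length $1/Y$. So it suffices to prove that
$\mathcal M\ll X^\eps Y^{-s}$ for some $s\ge2\delta$.

This is trivial if $Y=1$. Otherwise write $N_j=Y^{\nu_j}$. From the definition of $Y$,
\begin{equation}\label{co}
\sum_{j=2}^k2^{k-1-j}\nu_j\ge1,\qquad\nu_1\le\max\Big(\frac{\log y}{\log X},2^{3-k}\Big).
\end{equation}

\emph{A linear inequality.} For $2\le i\le k$ let $\mathbf e_i=(1,\dots,1,0,\dots,0)$, with $i$ ones.
Then $\nu=\sum a_i\mathbf e_i$ with $a_i\ge0$ and $\sum a_i=\nu_1$. The linear form in \eqref{co}
takes at $\mathbf e_i$ the value $2^{k-2}(1-2^{1-i})\le\min(2^{k-2}i/4,\,1/c_k)$. Hence, if a linear
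form $s$ satisfies $s(\mathbf e_i)\ge\min(ai/4,b)$ for all $i$, with $a,b\ge0$, then
\begin{equation}\label{lp}
s(\nu)\ge\max\big\{\nu_1\min(a/2,b),\ \min(a2^{2-k},bc_k)\big\}.
\end{equation}

\emph{First bound for $\mathcal M$.} Let $l\ge k/4$ be an integer with $\nu_1\le c_{2l}$, and fix the
$n_j$ with $j>l$. Different choices of the remaining variables give different values of $\alpha$. By
Lemma 2.1 these values are $\gg N_1^{-1/c_{2l}}\ge1/Y$ apart, so only $O(1)$ of them lie in the given
interval. We may thus take
\[
s=\frac34\sum_{j\le l}\nu_j-\frac14\sum_{j>l}\nu_j,
\]
and \eqref{lp} holds with $(a,b)=(3,\,l-k/4)$.

\emph{Second bound for $\mathcal M$.} Let $G_j(t)=N_j^{-3/4}\sum_{n\asymp N_j}e(2t\sqrt n)$ for
$j\le r$, and $G_j=1$ for $j>r$. A Fej\'er kernel gives
\begin{equation}\label{fe}
\mathcal M\ll\frac1Y\int_{-Y}^Y|G_1\cdots G_k|\,dt .
\end{equation}
Suppose that $k\le10$ and $\nu_1\le4/9$. By \eqref{mo}, the normalized $L^{11}$ and $L^4$ norms of
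$G_j$ are $O(X^\eps)$ and $O(X^\eps N_j^{-1/4})$. By interpolation, its norm with exponent
$11/(1+7\mu_j)$ is $O(X^\eps N_j^{-\mu_j})$ for $0\le\mu_j\le1/4$. Define the $\mu_j$ by
\[
\mu_1+\dots+\mu_i=\min\Big(\frac i4,\frac{11-k}7\Big)\qquad(1\le i\le k).
\]
Then $\sum(1+7\mu_j)/11\le1$, so H\"older's inequality applies in \eqref{fe}. We may thus take
$s=\sum\mu_j\nu_j$, and \eqref{lp} holds with $(a,b)=(1,(11-k)/7)$.

\emph{Case (a).} For $k=5$ and $k=6$ the second bound gives $s\ge4/35$ and $s\ge10/217$. By
\eqref{co} this leaves only the range $4/9<\nu_1\le1/2$ for $k=5$. There we use the $L^4$ norms of
$G_1,\dots,G_4$ and the trivial bound for $G_5$ in \eqref{fe}, which gives $s\ge\nu_1/2>2/9$.

For $7\le k\le10$, \eqref{lp} gives the following lower bounds for $s$. The first two columns come
from the first bound, with the stated $l$, and the last column from the second bound.
\[
\begin{array}{c|c|c|c}
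k&\nu_1\le2/127&2/127<\nu_1\le2/31&2/31<\nu_1\le4/9\\ \hline
7&5/126\ \ (l=3)&5/126\ \ (l=3)&1/31\\
8&2/127\ \ (l=3)&2/127\ \ (l=3)&6/217\\
9&7/510\ \ (l=4)&3/254\ \ (l=3)&4/217\\
10&3/511\ \ (l=4)&1/127\ \ (l=3)&2/217
\end{array}
\]
The least entry of each row is $2\delta_k$.

\emph{Case (b).} Let $l_0=\lfloor(k-1)/2\rfloor$, so that $l_0\ge q$ and $l_0-k/4\ge2$. By \eqref{co}
we have $\nu_1\le c_{2q}$. Use the first bound with the largest $l\in[q,l_0]$ such that
$\nu_1\le c_{2l}$. If $l=l_0$, then $s\ge\lambda_k2^{2-k}$, since $c_k>2^{2-k}$.

Otherwise $\nu_1>c_{2l+2}>4^{-l}$, and so $s\ge4^{-l}\min(3/2,\,l-k/4)$. If $l=l_0-1$, then
$4^{-l}\ge2\cdot2^{2-k}$ and $2(l-k/4)\ge l_0-k/4$. If $l\le l_0-2$, then $4^{-l}\ge8\cdot2^{2-k}$
and $l-k/4\ge1/2$. In both cases $s\ge\lambda_k2^{2-k}$.

\emph{Case (c).} Again $\nu_1\le c_{2q}$, and the first bound with $l=q$ gives $s\ge0$.
\end{proof}

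\subsection{The contribution of the tail}

The mean square estimate \cite[(4.9)]{Z}, which follows from \eqref{vo}, states that
\[
\int_X^{2X}(\Psi-\Psi_y)^2dt\ll X^{1+\eps}y^{-1/2}\qquad(X^\eps\le y\le X^{2/3}).
\]
Suppose that $k<A\le2k-2$ and
\begin{equation}\label{hy}
\int_X^{2X}(|\Psi|+|\Psi_y|)^Adt\ll X^{1+\eps}.
\end{equation}
Put $\sigma=(A-k)/(2(A-2))$. Then $\sigma\le1/4$ and $(k-4\sigma)/(1-2\sigma)=A$. H\"older's
inequality gives
\begin{equation}\label{tl}
\int_X^{2X}|\Psi^k-\Psi_y^k|\ll\int_X^{2X}|\Psi-\Psi_y|^{4\sigma}(|\Psi|+|\Psi_y|)^{k-4\sigma}
\ll X^{1+\eps}y^{-\sigma}.
\end{equation}

\subsection{Proof of Theorem 2}

Take $y$ as in Lemma 5.1(a). Take $A=8$ for $k\le7$, and $A=72/7$ for $k\ge8$. Then \eqref{hy} holds by
Theorem 1 and by \eqref{mo}, applied to the dyadic parts of $\Psi_y$. For $k=5,\dots,10$ we have
$y^{-\sigma}=X^{-\tau_k}$ with
\[
\tau_k=\frac18,\quad\frac2{27},\quad\frac1{27},\quad\frac{16}{261},\quad\frac1{29},\quad\frac2{261}.
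\]
In each case $\tau_k\ge2\delta_k$. Lemma 5.1 and \eqref{tl} now give
\begin{equation}\label{fi}
\int_X^{X'}\Psi^k\,dt=2^{1-k}B_k(d)(X'-X)+O(X^{1-2\delta_k+\eps})\qquad(X\le X'\le2X).
\end{equation}
With $x=t^2$ we have $\Delta^k(x)dx=2(\pi\sqrt2)^{-k}t^{1+k/2}\Psi^k(t)dt$. Partial integration and
summation over dyadic $X\le\sqrt T$ turn \eqref{fi} into \eqref{as}. \qed

\subsection{Proof of Theorem 3}

Take $y=X^{c_{2q}}$ and $A=A_0$, noting that $A_0\le4q\le2k-2$. The hypothesis and Lemma 5.1(c) give
\eqref{hy}. Since
\[
\sigma c_{2q}\ge2\,\frac{A_0-k}{A_0-2}\,4^{-q},
\]
Lemma 5.1(b) and \eqref{tl} give \eqref{fi} with the stated $\delta_k$. We conclude as before. \qed

\section{Proofs of the other theorems}

For $1\le y\ll x$ we have \cite[Chapter 13]{I}
\[
P(x)=-\frac{x^{1/4}}\pi\sum_{n\le y}\frac{r(n)}{n^{3/4}}\cos(2\pi\sqrt{nx}+\pi/4)
+O(x^{1/2+\eps}y^{-1/2}).
\]
Thus $\Psi(t)=-\pi(2t)^{-1/2}P(4t^2)$ satisfies \eqref{vo} with $f=r$ and with $\pi/4$ in place of
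$-\pi/4$. This change of sign affects none of the arguments. Moreover
$r(n)=4\sum_{m_1m_2=n}\sin(\pi m_1/2)$, so the sums arising in Section 4.3 are again of the form
\eqref{S}. Sections 4.3 and 5.3 therefore prove Theorem 4.

The function $\Psi(t)=\pi\sqrt2\,t^{1/2-\kappa}A(t^2)$ satisfies \eqref{vo} with $f=\tilde a$, by
\cite[(5.2)]{Z}. Ivi\'c's eighth moment bound, recorded in \cite[(1.28)]{Z}, says that
$\int_X^{2X}\Psi^8\ll X^{1+\eps}$. For $k\le7$, Section 5.3 used no higher moment of $\Psi$. This
proves the first part of Theorem 5.

Finally let $\Delta^*(x)=-\Delta(x)+2\Delta(2x)-\frac12\Delta(4x)$. Theorem 1 holds for $\Delta^*$, and
by \cite[(5.6)]{Z} so does \eqref{vo}, with $f(n)=(-1)^nd(n)$. Since $B_k(f)=B_k(d)$ by
\cite[(5.8)]{Z}, Theorem 2 holds for $\Delta^*$. By \cite[(5.5)]{Z} with $A_0=576/61$, we have for
$5\le k\le9$
\[
\int_0^TE^k(t)dt=(2\pi)^{k+1}\int_0^{T/2\pi}\Delta^*(x)^kdx+O(T^{1+k/4-\sigma_k/3+\eps}),
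\]
where $\sigma_k=\min(1/4,(576-61k)/908)$. In this range $\sigma_k/3>\delta_k$, and the second part of
Theorem 5 follows. \qed

\end{document}
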